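\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\clip}{\operatorname{clip}}

\title{Generative Adversarial Networks:\\ A Short Proof of the Mean Field Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delgadino, Suassuna and Cabrera proved that the Wasserstein-GAN algorithm for networks of width $N$ stays within mean square distance $C/N$ of its mean field dynamics. We give a short proof of this theorem. A clipped gradient step is the exact solution of a projected differential equation with constant velocity, so the algorithm and the mean field dynamics solve the same equation with different forcing. One weighted energy inequality compares them. The argument also replaces the double exponential moment assumption by a sub-Gaussian one, which allows Gaussian initialization.
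\end{abstract}

\section{Introduction}

A Generative Adversarial Network (GAN) learns to sample from a distribution by training a generator against a discriminator \citep{GAN}. In the Wasserstein-GAN of \citet{WGAN}, the discriminator is kept Lipschitz by clipping its parameters to a box after each update. This article is about the behavior of that algorithm when both networks are wide.

In supervised learning, Stochastic Gradient Descent (SGD) for a wide network with one hidden layer is described by a continuity equation for the distribution of the neurons \citep{MMN,CB,SS,RV}. Quantitative versions include \citet{MMM}, where the initial output weights are bounded, \citet{DDFS}, and the uniform in time bounds of \citet{GNS} under ridge regularization. For the Wasserstein-GAN, \citet{DSC} identified the limiting system. Their main theorem bounds by $C/N$ the expected squared 2-Wasserstein distance between the algorithm and the solution with the same initial data. There are two obstacles: clipping makes the limiting vector field discontinuous, and the Lipschitz constant of each generator neuron grows with its output weight.

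Their proof, the only one we know, passes through an auxiliary projected Euler scheme. It compares this scheme with the flow by adapting an error estimate for differential inclusions. It then compares the scheme with SGD through a second moment computation for a martingale and two nested discrete Gr\"onwall inequalities. The resulting random constant is integrated against a double exponential moment.\footnote{Descriptions and section numbers refer to the arXiv version of May 2024.}

Our contribution is a proof without any of these steps. It rests on three observations.
\begin{enumerate}
\item On a box, clipping makes no discretization error: $s\mapsto\clip(y+su)$ solves the projected equation with constant velocity $u$. Hence we can differentiate the distance between SGD and the flow directly, and the projection drops out by monotonicity.
\item Giving each neuron a decaying exponential weight absorbs its own Lipschitz constant. One application of Gr\"onwall's inequality then suffices.
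\item Initializations with an atypically large empirical moment contribute $O(1/N)$, by a variance bound. So the dependence of the constants on the initialization never has to be tracked.
\end{enumerate}
The third observation is also what weakens the moment assumption.

Several ingredients have precedents. We keep from \citet{DSC} the coupling of the two dynamics, the linear growth of the output weights and the use of neuron by neuron Lipschitz bounds, which we prove afresh. The monotonicity estimate for reflected paths goes back to \citet{Tanaka}; see \citet{DN} for projected dynamical systems. Projected iterations are often embedded in a reflection problem through step functions, as in \citet{Lamperski} and \citet{SBM}, and reflected equations with frozen coefficients are used by \citet{Lepingle}. We remove the noise by conditioning, as is usual for projected SGD \citep{NJLS}. Exponential weights and truncation are standard devices, and sub-Gaussian initial laws appear in the analysis of mean field gradient flows by \citet{PPP}.

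\subsection{Outline of the paper}
Section~\ref{sec:setup} states the result, Theorem~\ref{thm:main}, and reduces it to a fixed initialization, Proposition~\ref{prop:fixed}. Section~\ref{sec:fields} contains two elementary lemmas. Section~\ref{sec:proof} proves the proposition, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app} recalls why the mean field trajectory exists. No result of \citet{DSC} is used.

\section{Set up and main results}\label{sec:setup}

Let $P_*\in\Prob(\R^K)$ be the data distribution and $\mathcal N$ the standard Gaussian on $\R^L$. We assume that $P_*$ has a finite second moment and that the activation $\sigma$ is bounded in $C^2(\R)$. Both assumptions are made by \citet{DSC}, the first in the course of their Section~5. A \emph{sample} is a pair $\xi=(z,x)$ with law $\mathcal N\otimes P_*$.

\subsection{Neural networks}
A generator neuron is a point $\theta=(\alpha^j,\beta^j,\gamma^j)_{j\le K}\in(\R\times\R^L\times\R)^K$, with output weights $\alpha=(\alpha^1,\dots,\alpha^K)$. A discriminator neuron is a point $\omega=(a,b,c)$ of $Q=[-1,1]\times[-1,1]^K\times[-1,1]$. Set
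\[
g(z;\theta)=\big(\alpha^j\sigma(\beta^j\cdot z+\gamma^j)\big)_{j\le K},\qquad \varphi(y;\omega)=a\,\sigma(b\cdot y+c).
\]
Probability measures $\mu,\nu$ on the two parameter spaces define the networks
\[
G_\mu(z)=\int g(z;\theta)\,d\mu(\theta),\qquad D_\nu(y)=\int\varphi(y;\omega)\,d\nu(\omega).
\]
We write $G_\Theta$ and $D_\Omega$ when $\mu$ and $\nu$ are the empirical measures of $\Theta=(\theta_1,\dots,\theta_N)$ and $\Omega=(\omega_1,\dots,\omega_M)$.

\subsection{Training by SGD}
Draw $\Theta^0\sim\mu_{in}^{\otimes N}$ and $\Omega^0\sim\nu_{in}^{\otimes M}$, where $\nu_{in}\in\Prob(Q)$. Let $\xi^n_l=(z^n_l,x^n_l)$ be independent samples, independent of the initialization. Fix a learning rate $h>0$. Step $n$ starts from $\Omega^{n,0}=\Omega^n$ and makes $n_c\ge1$ discriminator updates followed by one generator update:
\begin{equation}\label{eq:sgd}
\begin{aligned}
\Omega^{n,l}&=\clip\Big(\Omega^{n,l-1}+h\nabla_\Omega\big[D_{\Omega^{n,l-1}}(G_{\Theta^n}(z^n_l))-D_{\Omega^{n,l-1}}(x^n_l)\big]\Big),\qquad 1\le l\le n_c,\\
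\Omega^{n+1}&=\Omega^{n,n_c},\qquad
\Theta^{n+1}=\Theta^n-h\nabla_\Theta D_{\Omega^{n+1}}\big(G_{\Theta^n}(z^n_{n_c+1})\big).
\end{aligned}
\end{equation}
Here $\clip$ projects each coordinate onto $[-1,1]$. We also allow the \emph{simultaneous variant}, in which $n_c=1$ and both gradients are evaluated at $(\Theta^n,\Omega^n)$ with the same sample. This variant, with $M=N$, is the case written out by \citet{DSC}.

\subsection{Empirical measures and their limit}
Put
\[
\tau=h/N,\qquad t_n=n\tau,\qquad \gamma_c=n_cN/M.
\]
Place the $n$-th iterate at time $t_n$ and interpolate each neuron linearly. Let $\mu_N(t)$ and $\nu_N(t)$ be the empirical measures of the interpolated generator and discriminator neurons. The stochastic velocities are
\[
v^\Theta_{\mu,\nu}(\theta,\xi)=-\nabla_\theta g(z;\theta)^{\top}\,\nabla D_\nu(G_\mu(z)),\qquad
v^\Omega_{\mu}(\omega,\xi)=\nabla_\omega\varphi(G_\mu(z);\omega)-\nabla_\omega\varphi(x;\omega),
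\]
and $V^\Theta,V^\Omega$ denote their averages over $\xi$. The mean field system is
\begin{equation}\label{eq:pde}
\partial_t\mu+\nabla_\theta\cdot\big(\mu\,V^\Theta_{\mu,\nu}\big)=0,\qquad
\partial_t\nu+\gamma_c\nabla_\omega\cdot\big(\nu\,\Proj(\omega,V^\Omega_\mu)\big)=0,
\end{equation}
where the projection onto the tangent cone of $Q$ is given by
\[
\Proj(y,u)_j=\begin{cases}0&\text{if }|y_j|=1\text{ and }y_ju_j>0,\\ u_j&\text{otherwise.}\end{cases}
\]
As in \citet[Section~4]{DSC}, a solution of \eqref{eq:pde} is a curve of measures obtained by transporting the initial data along the characteristics. Let $(\hat\mu_N,\hat\nu_N)$ be the solution with initial data $(\mu_N(0),\nu_N(0))$. The quantity to be estimated is
\[
\mathsf d(t)^2:=d_2^2\big((\mu_N(t),\nu_N(t)),(\hat\mu_N(t),\hat\nu_N(t))\big)
=d_2^2(\mu_N(t),\hat\mu_N(t))+d_2^2(\nu_N(t),\hat\nu_N(t)),
\]
where $d_2$ is the 2-Wasserstein distance.

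\subsection{Main result}
\begin{theorem}\label{thm:main}
Suppose that for some $\delta>0$
\begin{equation}\label{eq:moment}
\int e^{\delta|\alpha|^2}\,d\mu_{in}<\infty .
\end{equation}
For all $T,h,\bar\gamma>0$ there is a constant $C$ such that, whenever $\gamma_c\le\bar\gamma$,
\[
\sup_{t\in[0,T]}\E\,\mathsf d(t)^2\le\frac CN .
\]
\end{theorem}

\begin{remark}
The main theorem of \citet[Section~2.5]{DSC} has the same conclusion under the assumption $\int\exp(e^{\delta|\alpha|^2})\,d\mu_{in}<\infty$. That assumption implies \eqref{eq:moment}, so their theorem is contained in Theorem~\ref{thm:main}. A nondegenerate Gaussian satisfies \eqref{eq:moment} but not the double exponential condition.
\end{remark}

The initialization enters our estimates only through the empirical moment
\[
S=\frac1N\sum_{i=1}^Ne^{\delta|\alpha_i^0|^2/2}\ge1 .
\]
From now on, $C_0$ denotes constants depending only on $K,L,\sigma,P_*,\delta,T,h,\bar\gamma$, and $C$ denotes constants that may also depend on the number $\Lambda$ below. Both may change from line to line. Neither depends on $N$, $M$, $n_c$ or the initial parameters.

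\begin{proposition}[Fixed initialization]\label{prop:fixed}
Let $(\Theta^0,\Omega^0)$ be deterministic, and let $t\in[0,T]$ and $\Lambda\ge1$. Then $\E\,\mathsf d(t)^2\le C_0S$. If $S\le\Lambda$, then $\E\,\mathsf d(t)^2\le C\tau$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bar S=\E S\ge1$, which does not depend on $N$, and take $\Lambda=2\bar S$. On the event $\{S>\Lambda\}$ we have $S\le2(S-\bar S)\le2(S-\bar S)^2$. Conditioning on the initialization and applying Proposition~\ref{prop:fixed} gives
\[
\E\,\mathsf d(t)^2\le C\tau+2C_0\operatorname{Var}(S)\le\frac{Ch}N+\frac{2C_0}N\int e^{\delta|\alpha|^2}\,d\mu_{in},
\]
because $S$ is an average of $N$ independent, identically distributed variables.
\end{proof}

\section{Properties of the vector fields}\label{sec:fields}

Besides the obvious bound $|\Proj(y,u)|\le|u|$, we need two facts about the projection.

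\begin{lemma}\label{lem:proj}
Let $y,\hat y\in Q$ and $u,\hat u\in\R^{K+2}$.
\begin{enumerate}
\item[(a)] The path $y(s)=\clip(y+su)$ solves $\dot y(s)=\Proj(y(s),u)$ for almost every $s\ge0$.
\item[(b)] $\langle y-\hat y,\Proj(y,u)-\Proj(\hat y,\hat u)\rangle\le\langle y-\hat y,u-\hat u\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the $j$-th coordinate moves with velocity $u_j$ until it reaches the endpoint it is heading for, and then stays there. For (b), argue coordinatewise and suppose by symmetry that $y_j>\hat y_j$. Then $y_j\ne-1$ and $\hat y_j\ne1$, so $\Proj(y,u)_j\le u_j$ and $\Proj(\hat y,\hat u)_j\ge\hat u_j$.
\end{proof}

Fix a deterministic initialization. We list all the neurons in one \emph{configuration} $X=(X_p)_{p\le N+M}=(\Theta,\Omega)$, with empirical measures $\mu,\nu$. Each neuron has a mass $m_p$, a size $r_p$ and a velocity $f_p$:
\[
\begin{array}{llll}
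m_p=1/N,\quad & r_p=1+|\alpha^0_p|,\quad & f_p(X,\xi)=v^\Theta_{\mu,\nu}(X_p,\xi)\quad&\text{for generator neurons},\\[3pt]
m_p=1/M, & r_p=1, & f_p(X,\xi)=\gamma_c\,v^\Omega_\mu(X_p,\xi)&\text{for discriminator neurons}.
\end{array}
\]
Write $F_p(X)=\E_\xi f_p(X,\xi)$, and $\|w\|^2=\sum_pm_p|w_p|^2$ for any family $(w_p)$. For generator neurons we set $\Proj(y,u)=u$, so Lemma~\ref{lem:proj}(b) applies to every neuron. The measures $(\hat\mu_N,\hat\nu_N)$ are the empirical measures of the characteristics
\begin{equation}\label{eq:ode}
\frac{d}{dt}\hat X_p=\Proj(\hat X_p,\hat u_p),\qquad\hat u_p(t)=F_p(\hat X(t)),\qquad\hat X(0)=(\Theta^0,\Omega^0).
\end{equation}

Since $|\nabla D_\nu|\le\sqrt K\|\sigma'\|_\infty$, the $\alpha$-component of $v^\Theta$ is always bounded by $c_0=\sqrt K\|\sigma\|_\infty\|\sigma'\|_\infty$. Up to time $T+h$, both the algorithm and the flow \eqref{eq:ode} therefore stay in the convex set
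\[
\cK=\big\{X:\ |\alpha_i-\alpha_i^0|\le c_0(T+h)+1\text{ for all }i,\ \ \omega_k\in Q\text{ for all }k\big\}.
\]

\begin{lemma}\label{lem:lip}
Let $X,\tilde X\in\cK$. For generator neurons, $\E_\xi|f_p(X,\xi)|^2\le C_0r_p^2$. If $S\le\Lambda$, then for every neuron
\[
\E_\xi|f_p(X,\xi)|^2\le Cr_p^2,\qquad|F_p(X)-F_p(\tilde X)|\le Cr_p\big(|X_p-\tilde X_p|+\|X-\tilde X\|\big).
\]
\end{lemma}
\begin{proof}
On $\cK$ we have $1+|\alpha_i|\le C_0r_i$. Differentiating $s=0,1,2$ times gives
\[
|\nabla^s_\theta g(z;\theta_i)|\le C_0r_i(1+|z|)^s,\qquad|\nabla^s_\omega\varphi(x;\omega)|\le C_0(1+|x|)^s .
\]
Thus $|f_p|\le C_0r_p(1+|z|)$ for generator neurons, which proves the first claim.

Now let $S\le\Lambda$, so that $\|r\|^2\le C_0S\le C$. Let $G,D$ and $\tilde G,\tilde D$ be the networks with parameters $X$ and $\tilde X$. By the mean value theorem and the Cauchy--Schwarz inequality,
\[
|G(z)|+|\tilde G(z)|\le C,\qquad|G(z)-\tilde G(z)|\le C_0(1+|z|)\,\frac1N\sum_ir_i|\theta_i-\tilde\theta_i|\le C(1+|z|)\|X-\tilde X\|.
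\]
The gradient of $\varphi$ in $(y,\omega)$ is bounded and Lipschitz on $\{|y|\le C\}\times Q$. Averaging over the discriminator neurons, we get
\[
|\nabla D(G(z))-\nabla\tilde D(\tilde G(z))|\le C(1+|z|)\|X-\tilde X\|.
\]
Inserting these bounds into the formulas for $v^\Theta$ and $v^\Omega$ yields, with $\zeta=1+|z|+|x|$,
\[
|f_p(X,\xi)|\le Cr_p\zeta,\qquad|f_p(X,\xi)-f_p(\tilde X,\xi)|\le Cr_p\zeta^2\big(|X_p-\tilde X_p|+\|X-\tilde X\|\big).
\]
The lemma follows because $\E\zeta^2<\infty$.
\end{proof}

\section{Comparison of the algorithm with the mean field dynamics}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
\textbf{The algorithm solves a projected equation.}
Each update evaluates $f_p$ at some configuration $Y$ and sample $\xi$. A generator update adds $\tau f_p(Y,\xi)$. Since $h/M=\gamma_c\tau/n_c$, a discriminator update adds $(\tau/n_c)f_p(Y,\xi)$ and clips.

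Spread the generator update of step $n$ over $[t_n,t_{n+1})$, and the $n_c$ discriminator updates over consecutive subintervals of length $\tau/n_c$. By Lemma~\ref{lem:proj}(a), we obtain a continuous path $X(t)$ through the iterates which satisfies
\begin{equation}\label{eq:alg}
\frac d{dt}X_p=\Proj(X_p,u_p),\qquad u_p(t)=f_p(Y,\xi),
\end{equation}
where $(Y,\xi)$ belongs to the update of neuron $p$ in progress at time $t$. For $t\in[t_n,t_{n+1})$, both \eqref{eq:sgd} and its simultaneous variant have the following properties:
\begin{enumerate}
\item[(i)] each $Y_q$ is a value taken by $X_q$ on $[t_n,t_{n+1}]$;
\item[(ii)] $\xi$ is independent of the pair $(Y,X(t_n))$.
\end{enumerate}
In particular, $Y\in\cK$ for $t_n\le T$, and the second moment bounds of Lemma~\ref{lem:lip} hold for $u_p(t)$ and $\hat u_p(t)$.

Set $e_p=X_p-\hat X_p$, and let $\bar X$ be the linear interpolation of the iterates. Matching neurons with the same label gives $\mathsf d(t)\le\|\bar X(t)-\hat X(t)\|$. For generator neurons, $\bar X_p=X_p$ and $|e_p(t)|\le\int_0^T(|u_p|+|\hat u_p|)\,ds$, so $\E|e_p(t)|^2\le C_0r_p^2$. Discriminator neurons stay in the bounded set $Q$. Hence $\E\,\mathsf d(t)^2\le C_0\|r\|^2\le C_0S$, which is the first claim.

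\medskip\noindent\textbf{The energy inequality.}
Assume now that $S\le\Lambda$. Define
\[
\varepsilon_p(t)=\E|e_p(t)|^2,\qquad\varepsilon(t)=\sum_pm_p\varepsilon_p(t).
\]
For $t\in[t_n,t_{n+1})$ with $t\le T$, let
\[
I_q=\int_{t_n}^{t_{n+1}}\big(|u_q|+|\hat u_q|\big)\,ds,\qquad\Delta_q=|e_q(t)|+I_q .
\]
By Lemma~\ref{lem:lip}, $\E I_q^2\le C\tau^2r_q^2$, and so
\begin{equation}\label{eq:Delta}
\E\Delta_q^2\le2\varepsilon_q(t)+C\tau^2r_q^2,\qquad\E\|\Delta\|^2\le2\varepsilon(t)+C\tau^2 .
\end{equation}
The lengths of the paths $X_q$ and $\hat X_q$ during the step add up to at most $I_q$. Therefore
\begin{equation}\label{eq:move}
|e_q(t)-e_q(t_n)|\le I_q,\qquad|X_q(s)-\hat X_q(t)|\le\Delta_q\quad\text{for all }s\in[t_n,t_{n+1}].
\end{equation}

Subtract \eqref{eq:ode} from \eqref{eq:alg} and use Lemma~\ref{lem:proj}(b). By Fubini's theorem $\varepsilon_p$ is absolutely continuous, and for almost every $t$
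\begin{align*}
\tfrac12\dot\varepsilon_p(t)&\le\E\big\langle e_p(t),u_p(t)-\hat u_p(t)\big\rangle\\
&=\E\big\langle e_p(t_n),F_p(Y)-F_p(\hat X(t))\big\rangle+\E\big\langle e_p(t)-e_p(t_n),u_p(t)-\hat u_p(t)\big\rangle\\
&\le Cr_p\,\E\big[\Delta_p(\Delta_p+\|\Delta\|)\big]+C\tau r_p^2 .
\end{align*}
The equality averages over $\xi$, using (ii) and the fact that $\hat X$ is deterministic. In the last line, the first term comes from (i), \eqref{eq:move} and the Lipschitz bound of Lemma~\ref{lem:lip}. The second comes from \eqref{eq:move} and the Cauchy--Schwarz inequality. By \eqref{eq:Delta}, $\tau\le h$ and $r_p\ge1$, there is a constant $\kappa$ of the same type as $C$ such that
\begin{equation}\label{eq:energy}
\dot\varepsilon_p\le\kappa r_p\,\varepsilon_p+\kappa r_p^3\,(\varepsilon+\tau).
\end{equation}

\medskip\noindent\textbf{The weighted sum.}
Let
\[
W(t)=\sum_pm_p\,e^{\kappa r_p(T-t)}\,\varepsilon_p(t),
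\]
so that $W(0)=0$ and $\varepsilon\le W$ on $[0,T]$. The derivative of the weight cancels the first term of \eqref{eq:energy}, leaving
\[
\dot W\le\kappa\Big(\sum_pm_pr_p^3e^{\kappa Tr_p}\Big)(\varepsilon+\tau)\le C(W+\tau).
\]
Here the sum is at most $CS\le C\Lambda$, because $(1+s)^3e^{\kappa T(1+s)}\le Ce^{\delta s^2/2}$ for $s\ge0$. Gr\"onwall's inequality gives $\varepsilon\le W\le C\tau$ on $[0,T]$.

Finally, $\bar X_q(t)$ is a convex combination of $X_q(t_n)$ and $X_q(t_{n+1})$. By \eqref{eq:move} it lies within $\Delta_q$ of $\hat X_q(t)$, and \eqref{eq:Delta} gives $\E\,\mathsf d(t)^2\le\E\|\Delta\|^2\le C\tau$.
\end{proof}

\begin{remark}
One may prefer to solve \eqref{eq:pde} with a limiting value $\gamma_*\le\bar\gamma$ in place of $\gamma_c=n_cN/M$. Then $\hat u_p$ differs from $F_p(\hat X)$ by at most $C|\gamma_c-\gamma_*|$. By Young's inequality, \eqref{eq:energy} holds with $\tau+|\gamma_c-\gamma_*|^2$ in place of $\tau$, and the bound in Theorem~\ref{thm:main} becomes $C(N^{-1}+|\gamma_c-\gamma_*|^2)$.
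\end{remark}

\section{Conclusions and future directions}\label{sec:conclusion}
For the finite time comparison with SGD, the discontinuity caused by clipping costs only Lemma~\ref{lem:proj}. The order of the updates matters only through properties (i) and (ii), which is why alternating and simultaneous training are treated together. The unbounded output weights cost one exponential weight and one variance bound.

The constant grows rapidly with $T$, and the argument gives no information about long time behavior. It would also be interesting to determine the weakest tail condition on the output weights under which the rate $1/N$ persists.

\appendix
\section{Existence of the characteristics}\label{app}
The estimates above apply to any solution of \eqref{eq:ode}. For completeness, we recall why there is exactly one. We use the following classical theorem \citep{CJ}; see also \citet{Henry}.

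\begin{quote}
\emph{Let $\cK$ be a nonempty closed convex subset of a Hilbert space $H$, and let $F:\cK\to H$ be Lipschitz. For each $X^0\in\cK$ there is a unique absolutely continuous curve $X:[0,\infty)\to\cK$ with $X(0)=X^0$ such that, for almost every $t$, $\dot X(t)$ is the projection of $F(X(t))$ onto the tangent cone of $\cK$ at $X(t)$.}
\end{quote}

Take the set $\cK$ and the field $F=(F_p)$ of Section~\ref{sec:fields}. The field is Lipschitz by Lemma~\ref{lem:lip} with $\Lambda=S$. Since $\cK$ is a product, the projection acts factor by factor. Each $\alpha_i$ moves with speed at most $c_0$, so its constraint is inactive up to time $T+h$. On that interval the projected equation is exactly \eqref{eq:ode}, and $T$ is arbitrary. By Lemma~\ref{lem:proj}(b) and Gr\"onwall's inequality, the solution depends continuously, hence measurably, on the initialization.

\end{document}
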